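\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\scal}{\mathrm{scal}}
\newcommand{\scalCh}{\mathrm{scal}^{\mathrm{Ch}}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\EH}{\mathrm{EH}}

\title[Hermitian Yamabe-type problems by truncation]{Yamabe-type problems on Hermitian manifolds:\\ a proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence theorem of Angella, Pediconi, Scarpa, Spotti and Windare for Hermitian metrics of constant deformed scalar curvature, including the theorem of Aubin on which it rests. Comparing a minimising sequence with its truncations yields one inequality, which shows both that the limit is bounded and that no volume is lost. No approximating equations, concentration analysis or Moser iteration are needed.
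\end{abstract}

\maketitle

\section{Introduction}

The Yamabe problem \cite{Yam} asks for a metric of constant scalar curvature in a given conformal class on a compact manifold. Its solution, by Trudinger \cite{Tru}, Aubin \cite{Aub} and Schoen \cite{Sch}, has two parts. One shows that the normalised total scalar curvature attains its infimum whenever this lies below the value for the round sphere, and one then verifies the strict inequality; see \cite{LP}. The first part applies to equations with an arbitrary potential.

Let now $(M^{2n},J,\omega)$ be a compact Hermitian manifold. Throughout, $M$ is connected and $n\geq2$. The analogous problem for the Chern scalar curvature is in general not variational \cite{ACS}. Angella, Pediconi, Scarpa, Spotti and Windare \cite{APSSW} recovered a variational structure by introducing the \emph{$t$-deformed scalar curvature}
\begin{equation}\label{eq:mu}
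\mu^t(\omega)\coloneqq\scalCh(\omega)+\frac{t-n}{n-1}\,d^*\theta+\frac{t-2n}{4}\,|T|^2 ,
\end{equation}
where $T$ is the Chern torsion and $\theta$ is the Lee form. Their criterion for making $\mu^t$ constant in the conformal class $\{\omega\}$ is obtained by quoting Aubin's theorem. The purpose of this note is to prove the criterion directly, by an argument that also simplifies the proof of Aubin's theorem.

\subsection{Summary of results} \hfill \par

Set $q\coloneqq\frac{2n}{n-1}$. For $t>0$, the metric $u^{q-2}\omega$ has constant $t$-deformed scalar curvature $c$ exactly when the positive function $u$ solves
\begin{equation}\label{eq:DY}
\frac{2t}{n-1}\Delta u+\mu^t(\omega)\,u=c\,u^{q-1} .
\end{equation}
The associated functional and conformal invariant are
$$
\EH^t(\omega)\coloneqq\Vol(M,\omega)^{-\frac{n-1}{n}}\int_M\mu^t(\omega)\,\frac{\omega^n}{n!} ,\qquad
\lambda^t(\{\omega\})\coloneqq\inf_{\omega'\in\{\omega\}}\EH^t(\omega') .
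$$
We write $\Lambda_n\coloneqq2n\,\Vol(S^{2n})^{1/n}$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{APSSW}, after \cite{Aub}}]\label{thm:main}
For every $t>0$ one has $\lambda^t(\{\omega\})\leq t\Lambda_n$. If the inequality is strict, then \eqref{eq:DY} has a smooth positive solution $u$ such that $u^{q-2}\omega$ minimises $\EH^t$ in $\{\omega\}$.
\end{theorem}

We also prove its consequence for the Gauduchon degree $\Gamma(\{\omega\})$, whose definition is recalled in Section \ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.3]{APSSW}}]\label{thm:degree}
Let $0<t\leq2n$. If $\Gamma(\{\omega\})<t\Lambda_n$, then $\{\omega\}$ contains a metric with constant $\mu^t$. If $\Gamma(\{\omega\})\leq0$, this metric is unique up to scaling and the constant is non-positive. The last hypothesis holds whenever $(M,J)$ has non-negative Kodaira dimension.
\end{theorem}

The idea is as follows. Let $u_j$ be a normalised minimising sequence, with weak limit $u$. The truncation $\min(u_j,s)$ is a competitor, and below the threshold this fact gives
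\begin{equation}\label{eq:key}
\limsup_{j\to\infty}\|(u_j-s)_+\|_q^2\leq C\,s^{q-1}\int_M(u-s)_+\qquad\text{for all } s\geq1 .
\end{equation}
We use \eqref{eq:key} twice. First, it implies a differential inequality in $s$, whose integration shows that $u$ is bounded. Second, for $s\geq\sup u$ its right-hand side vanishes, so $u_j\to u$ in $L^q$. Thus $u$ is a bounded minimiser, and it is smooth by the linear theory.

\subsection{Further considerations} \hfill \par

The usual proofs of Aubin's theorem follow one of two routes. The first solves a family of subcritical equations and bounds the solutions uniformly, either by higher integrability and a bootstrap \cite{Tru,Aub,LP} or by blow-up \cite{SY}. The second finds a minimiser in $H^1$, by the Brezis--Lieb lemma \cite{BL}, as in \cite[Lemma 1.2]{BN}, or by concentration-compactness \cite{Lio,DN}. It then needs a separate theorem, due to Trudinger \cite{Tru} and Brezis--Kato \cite{BK}, to show that a weak solution of the critical equation is bounded. Here \eqref{eq:key} replaces both the compactness argument and that regularity theorem. The equation is not used until the minimiser is known to be bounded.

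The ingredients have classical sources. Lemma \ref{lem:local} is Aubin's, with its usual proof. Comparison with truncations is a standard way to bound a given minimiser, in the tradition of De Giorgi and Stampacchia; see \cite{GG,Tal90}. Truncations of Yamabe minimising sequences appear in \cite{Ruiz}. Lemma \ref{lem:bounded} is a critical-growth variant of a lemma of Ladyzhenskaya and Ural'tseva \cite[Chapter 2, Lemma 5.1]{LU}, and uses their differential inequality. Our contribution is to obtain existence and boundedness together from \eqref{eq:key}; we know of no earlier proof along these lines.

Two recent preprints go beyond the strict inequality. Windare \cite{Win} studies the case $\lambda^t=t\Lambda_n$, quoting Aubin's theorem below the threshold. Chen and Ma \cite{CM} use topological methods to obtain positive solutions, not necessarily minimising, for all coercive potentials. We use neither work.

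\subsection{Organisation of the paper} \hfill \par

Section \ref{sec:prelim} fixes notation and states the facts that we quote. Section \ref{sec:truncation} contains the truncation argument, and Section \ref{sec:invariants} deduces Theorems \ref{thm:main} and \ref{thm:degree}. The Appendix verifies the conformal transformation law. It also gives a brief proof of the pointwise criterion of \cite{APSSW} for the strict inequality, which is not needed for the two theorems.

\section{Preliminaries and Notation}\label{sec:prelim}

Let $g$ be the Riemannian metric of $\omega$, and let $\Delta=d^*d$, so that $\Delta u\geq0$ at a maximum point of $u$. Integrals and $L^p$ norms $\|\cdot\|_p$ on $M$ refer to the volume form $\omega^n/n!$. We write $x_+=\max(x,0)$.

Besides the basic properties of $H^1(M)$, including Rellich's theorem, we quote the following facts.

\smallskip
\noindent\emph{The Euclidean Sobolev constant} \cite{AubS,Tal76}. One has
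\begin{equation}\label{eq:kappa}
\kappa\coloneqq\inf_{0\neq\phi\in\mathcal C_c^\infty(\mathbb R^{2n})}\frac{\|\nabla\phi\|^2_{L^2(\mathbb R^{2n})}}{\|\phi\|^2_{L^q(\mathbb R^{2n})}}=n(n-1)\,\Vol(S^{2n})^{1/n} .
\end{equation}
Section \ref{sec:truncation} uses only the definition of $\kappa$ and its positivity.

\smallskip
\noindent\emph{Linear elliptic theory} \cite{GT}. Let $0<\alpha<1$, and let $u\in H^1(M)$ solve $\Delta u=f$ weakly. If $f\in L^\infty$, then $u\in\mathcal C^{1,\alpha}$. If $f\in\mathcal C^{\ell,\alpha}$, then $u\in\mathcal C^{\ell+2,\alpha}$. If $0\leq u\in\mathcal C^2$ and $\Delta u+Au\geq0$ for a constant $A\geq 0$, then $u>0$ or $u\equiv0$.

\smallskip
\noindent\emph{Gauduchon metrics} \cite{Gau77}. The class $\{\omega\}$ contains exactly one metric $\eta$ of volume $1$ whose Lee form satisfies $d^*\theta=0$. By definition,
$$
\Gamma(\{\omega\})\coloneqq\int_M\scalCh(\eta)\,\frac{\eta^n}{n!} .
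$$

The link between \eqref{eq:mu} and \eqref{eq:DY} is the following identity from \cite{APSSW}. It is proved in Section \ref{sec:coordinates}.

\begin{lemma}\label{lem:conformal}
For every $t\in\mathbb R$ and every smooth $u>0$,
\begin{equation}\label{eq:conformal}
\mu^t(u^{q-2}\omega)\,u^{q-1}=\frac{2t}{n-1}\Delta u+\mu^t(\omega)\,u .
\end{equation}
\end{lemma}

\section{A truncation argument for the critical equation}\label{sec:truncation}

In this section $(M^{2n},g)$ is any compact connected Riemannian manifold without boundary, and $\psi$ is a smooth function on it. Set
$$
E(u)\coloneqq\int_M\big(|\nabla u|^2+\psi u^2\big) ,\qquad
\lambda\coloneqq\inf_{0\neq u\in H^1(M)}\frac{E(u)}{\|u\|_q^2} .
$$
By H\"older's inequality, $\lambda$ is finite. The infimum is the same over smooth positive functions: approximate $u$ by a smooth $\phi$, and replace $\phi$ by $\sqrt{\phi^2+\varepsilon}$, which does not increase the length of the gradient.

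\begin{theorem}[\cite{Aub}]\label{thm:aubin}
One has $\lambda\leq\kappa$. If $\lambda<\kappa$, then there is a smooth $u>0$ with $\|u\|_q=1$, $E(u)=\lambda$ and $\Delta u+\psi u=\lambda u^{q-1}$.
\end{theorem}

\subsection{Comparison with Euclidean space} \hfill \par

\begin{lemma}\label{lem:local}
One has $\lambda\leq\kappa$. Moreover, for every $0<a<\kappa$ there is $B\geq0$ such that
\begin{equation}\label{eq:sobolev}
a\|v\|_q^2\leq\int_M\big(|\nabla v|^2+Bv^2\big)\qquad\text{for all } v\in H^1(M) .
\end{equation}
\end{lemma}

\begin{proof}
Given $0\neq\phi\in\mathcal C_c^\infty(\mathbb R^{2n})$, put $\phi_\varepsilon(x)=\varepsilon^{1-n}\phi(x/\varepsilon)$ in normal coordinates at a point. As $\varepsilon\to0$, the norms $\|\nabla\phi_\varepsilon\|_2$ and $\|\phi_\varepsilon\|_q$ tend to the Euclidean norms of $\nabla\phi$ and $\phi$, while $\|\phi_\varepsilon\|_2\to0$. Hence $\lambda\leq\kappa$.

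Since $a<\kappa$, we can cover $M$ by finitely many normal coordinate balls so small that $a\|\phi\|_q^2\leq\|\nabla\phi\|_2^2$ whenever $\phi$ is supported in one of them. Take smooth $\chi_i$, supported in these balls, with $\sum\chi_i^2=1$. The triangle inequality in $L^{q/2}$ and the identity $\sum\chi_i\nabla\chi_i=0$ give
\[
a\|v\|_q^2\leq a\sum_i\|\chi_iv\|_q^2\leq\sum_i\|\nabla(\chi_iv)\|_2^2=\int_M\Big(|\nabla v|^2+v^2\sum_i|\nabla\chi_i|^2\Big) . \qedhere
\]
\end{proof}

\subsection{Truncation and boundedness} \hfill \par

The hypothesis $\lambda<\kappa$ enters only through the next lemma.

\begin{lemma}\label{lem:truncation}
Assume $\lambda<\kappa$. There is $C>0$ such that, for all $s\geq1$ and all $0\leq u\in H^1(M)$ with $\|u\|_q=1$,
$$
\|(u-s)_+\|_q^2\leq C\Big(E(u)-\lambda+s^{q-1}\int_M(u-s)_+\Big) .
$$
\end{lemma}

\begin{proof}
Fix $\lambda_+<b<a<\kappa$, take $B$ as in \eqref{eq:sobolev}, and put $B'=B+\max|\psi|$. Let $v=(u-s)_+$ and $w=\min(u,s)$. Then $|\nabla v|^2=|\nabla u|^2-|\nabla w|^2$ and $v^2\leq u^2-w^2$, so \eqref{eq:sobolev} gives
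$$
a\|v\|_q^2\leq E(u)-E(w)+B'\int_M(u^2-w^2) .
$$
Since $E(w)\geq\lambda\|w\|_q^2$ and $\|w\|_q\leq1$, we have
$$
\lambda-E(w)\leq\lambda_+\big(1-\|w\|_q^2\big)\leq\lambda_+\big(1-\|w\|_q^q\big)=\lambda_+\int_M(u^q-w^q) .
$$
Therefore
\begin{equation}\label{eq:compare}
a\|v\|_q^2\leq E(u)-\lambda+\int_M\Big(\lambda_+(u^q-w^q)+B'(u^2-w^2)\Big) .
\end{equation}
The $\mathcal C^1$ function
$$
\lambda_+\big((1+x)^q-1\big)+B'\big((1+x)^2-1\big)-bx^q
$$
vanishes at $x=0$ and is negative for large $x$. Hence it is at most $C_0x$ on $[0,\infty)$, for some $C_0>0$. Put $x=v/s$, multiply by $s^q$, and use $s^{q-2}\geq1$. This shows that the integrand in \eqref{eq:compare} is at most $bv^q+C_0s^{q-1}v$ on $\{u>s\}$; elsewhere both expressions vanish. Finally $\int_Mv^q\leq\|v\|_q^2$, because $\|v\|_q\leq1$. Thus
\[
(a-b)\|v\|_q^2\leq E(u)-\lambda+C_0\,s^{q-1}\int_Mv . \qedhere
\]
\end{proof}

The second lemma involves no derivatives of $u$.

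\begin{lemma}\label{lem:bounded}
Let $0\leq u\in L^q(M)$ and $C>0$. If
$$
\|(u-s)_+\|_q^2\leq C\,s^{q-1}\int_M(u-s)_+\qquad\text{for all } s\geq1 ,
$$
then $u$ is essentially bounded.
\end{lemma}

\begin{proof}
The function $y(s)\coloneqq\int_M(u-s)_+$ is Lipschitz, with $-y'(s)=\Vol\{u>s\}$ for almost every $s$. Moreover,
\begin{equation}\label{eq:tail}
s^{q-1}y(s)\leq\int_{\{u>s\}}u^q\longrightarrow0\qquad\text{as } s\to\infty .
\end{equation}
Suppose that $u$ is unbounded, so that $y>0$ everywhere. Since $2-\frac2q=\frac{n+1}{n}$, H\"older's inequality and the hypothesis give, for almost every $s\geq1$,
$$
y^2\leq\|(u-s)_+\|_q^2\,(-y')^{\frac{n+1}{n}}\leq C\,s^{q-1}\,y\,(-y')^{\frac{n+1}{n}} .
$$
As $q-1=\frac{n+1}{n-1}$, this says that
$$
-\big(y^{\frac1{n+1}}\big)'\geq c\,s^{-\frac{n}{n-1}}
$$
for a constant $c>0$. Integrating from $s$ to $\infty$ gives $y(s)^{\frac1{n+1}}\geq c(n-1)s^{-\frac1{n-1}}$. Hence $s^{q-1}y(s)\geq(c(n-1))^{n+1}$ for all $s\geq1$, contradicting \eqref{eq:tail}.
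\end{proof}

\subsection{Existence of minimisers} \hfill \par

\begin{proof}[Proof of Theorem \ref{thm:aubin}]
The bound $\lambda\leq\kappa$ is in Lemma \ref{lem:local}. Assume $\lambda<\kappa$, and choose $u_j\geq0$ with $\|u_j\|_q=1$ and $E(u_j)\to\lambda$. This sequence is bounded in $H^1$. Passing to a subsequence, $u_j\to u\geq0$ weakly in $H^1$, strongly in $L^2$, and almost everywhere. Lemma \ref{lem:truncation} then gives \eqref{eq:key}, that is,
$$
\limsup_{j\to\infty}\|(u_j-s)_+\|_q^2\leq C\,s^{q-1}\int_M(u-s)_+\qquad\text{for all } s\geq1 .
$$
By Fatou's lemma, $u$ satisfies the hypothesis of Lemma \ref{lem:bounded}. Hence $u\leq L$ for some $L\geq1$.

Now take $s=L$. The right-hand side vanishes, so $(u_j-L)_+\to0$ in $L^q$. Also $\min(u_j,L)\to u$ in $L^q$, by bounded convergence. Adding, $u_j\to u$ in $L^q$. Thus $\|u\|_q=1$, and $E(u)=\lambda$ by weak lower semicontinuity.

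The minimiser $u$ is a weak solution of $\Delta u=\lambda u^{q-1}-\psi u$. The right-hand side is bounded, so $u\in\mathcal C^{1,\alpha}$. The right-hand side is then Lipschitz, so $u\in\mathcal C^{2,\alpha}$. Since $\Delta u+Au\geq0$ for a large constant $A$, and $u\not\equiv0$, we have $u>0$. The right-hand side is now as regular as $u$, and hence $u$ is smooth.
\end{proof}

\section{Deformed Yamabe invariants}\label{sec:invariants}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $k=\frac{2t}{n-1}$ and $\psi=\mu^t(\omega)/k$. The volume form of $u^{q-2}\omega$ is $u^q\,\omega^n/n!$. Multiplying \eqref{eq:conformal} by $u$ and integrating, we find
$$
\EH^t(u^{q-2}\omega)=k\,\frac{E(u)}{\|u\|_q^2} .
$$
Hence $\lambda^t(\{\omega\})=k\lambda$, while $t\Lambda_n=k\kappa$ by \eqref{eq:kappa}. The statement is now Theorem \ref{thm:aubin}, with $c=k\lambda$ in \eqref{eq:DY}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
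For the Gauduchon metric $\eta$ and $t\leq2n$, formula \eqref{eq:mu} gives $\mu^t(\eta)\leq\scalCh(\eta)$. Thus
$$
\lambda^t(\{\omega\})\leq\EH^t(\eta)\leq\Gamma(\{\omega\}) ,
$$
and existence follows from Theorem \ref{thm:main}.

Assume $\Gamma(\{\omega\})\leq0$, and take the minimiser as the reference metric $\omega$. Then $\mu^t(\omega)$ is a constant $c\leq0$. Suppose that $\mu^t(u^{q-2}\omega)$ is a constant $c'$. Evaluating \eqref{eq:conformal} at a minimum and at a maximum of $u$ gives
$$
c'(\min u)^{q-2}\leq c\leq c'(\max u)^{q-2} .
$$
In particular $c'\leq0$. If $c'<0$, these inequalities force $\min u=\max u$. If $c'=0$, then $c=0$ and $\Delta u=0$. In both cases $u$ is constant.

The last assertion is a classical observation of Gauduchon, and we recall a proof. Let $\sigma\not\equiv0$ be a holomorphic section of $K_M^{\otimes\ell}$, with $\ell\geq1$, and let $N=|\sigma|^2_\eta$. We use the notation of Section \ref{sec:coordinates} for the metric $\eta$. Off the zero set of $\sigma$, which has measure zero, $2h^{\bar ji}\partial_i\partial_{\bar j}\log N=\ell\,\scalCh(\eta)$. Since $\log(N+\varepsilon)$ is a convex function of $\log N$,
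$$
2h^{\bar ji}\partial_i\partial_{\bar j}\log(N+\varepsilon)\geq\frac{\ell N}{N+\varepsilon}\,\scalCh(\eta) .
$$
The left-hand side has integral zero, by \eqref{eq:laplace} and $d^*\theta=0$. Letting $\varepsilon\to0$ gives $\Gamma(\{\omega\})\leq0$.
\end{proof}

\appendix

\section{}

\subsection{The conformal change in local coordinates}\label{sec:coordinates} \hfill \par

Write $\omega=\sqrt{-1}\,h_{i\bar j}\,dz^i\wedge d\bar z^j$. With the conventions of \cite{APSSW},
$$
\scalCh=-2h^{\bar ji}\partial_i\partial_{\bar j}\log\det h ,\qquad
T_{ij}^k=h^{\bar\ell k}(\partial_ih_{j\bar\ell}-\partial_jh_{i\bar\ell}) ,\qquad
\theta_i=T_{ik}^k ,
$$
and $\theta=2\operatorname{Re}(\theta_i\,dz^i)$. At a point where $h_{i\bar j}=\delta_{ij}$, we have $|T|^2=2\sum|T_{ij}^k|^2$, and $\langle\alpha,\beta\rangle=2\operatorname{Re}\sum\alpha_i\overline{\beta_i}$ for real $1$-forms. Differentiation gives $\partial_i(h^{\bar ji}\det h)=h^{\bar ji}\theta_i\det h$. The divergence form of $\Delta$ therefore yields the identity of \cite{Gau84}
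\begin{equation}\label{eq:laplace}
-2h^{\bar ji}\partial_i\partial_{\bar j}f=\Delta f+\langle df,\theta\rangle .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:conformal}]
Let $\omega'=e^f\omega$. Then
$$
\det h'=e^{nf}\det h ,\qquad
T'^{\,k}_{ij}=T_{ij}^k+\delta_j^k\,\partial_if-\delta_i^k\,\partial_jf ,\qquad
\theta'=\theta+(n-1)\,df .
$$
On $1$-forms, $e^fd^*_{g'}\alpha=d^*\alpha-(n-1)\langle df,\alpha\rangle$. Together with \eqref{eq:laplace}, these formulas give
\begin{align*}
e^f\,\scalCh(\omega')&=\scalCh(\omega)+n\Delta f+n\langle df,\theta\rangle ,\\
e^f\,d^*_{g'}\theta'&=d^*\theta+(n-1)\big(\Delta f-\langle df,\theta\rangle-(n-1)|df|^2\big) ,\\
e^f\,|T'|_{g'}^2&=|T|^2+4\langle df,\theta\rangle+2(n-1)|df|^2 .
\end{align*}
In the combination \eqref{eq:mu} the terms $\langle df,\theta\rangle$ cancel, leaving
$$
e^f\mu^t(\omega')=\mu^t(\omega)+t\Big(\Delta f-\frac{n-1}{2}|df|^2\Big) .
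$$
For $e^f=u^{q-2}$, the bracket equals $\frac{2}{n-1}\frac{\Delta u}{u}$.
\end{proof}

\subsection{The pointwise criterion} \hfill \par

The next statement is \cite[Theorem 4.9]{APSSW}, given there for $n\geq3$. We use Aubin's test functions \cite{Aub}, after a conformal normalisation in the spirit of \cite{LP} that makes explicit integrals unnecessary. Two further facts are quoted. The first is Gauduchon's identity $\mu^{2n-1}(\omega)=\scal(g)$ \cite[Eq.\ (33)]{Gau84}. The second \cite{AubS,Tal76} is that, for a suitable $c_n>0$, the functions
$$
U_\varepsilon(x)=c_n\Big(\frac{\varepsilon}{\varepsilon^2+r^2}\Big)^{n-1} ,\qquad r=|x| ,
$$
satisfy $\int_{\mathbb R^{2n}}U_\varepsilon^q=1$ and $\int_{\mathbb R^{2n}}|\nabla U_\varepsilon|^2=\kappa$.

\begin{proposition}
Let $n\geq2$ and $t>0$. If $(t-2n+1)\,\mu^0(\omega)>0$ at some point $p$, then $\lambda^t(\{\omega\})<t\Lambda_n$.
\end{proposition}

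\begin{proof}
By \eqref{eq:conformal} with $t=0$, the hypothesis is conformally invariant. By \eqref{eq:conformal} with $t=2n-1$, a conformal factor with $u(p)=1$ and a suitable value of $\Delta u(p)$ makes $\scal(g)(p)=0$. Since $\mu^t$ is affine in $t$,
$$
(2n-1)\,\mu^t=t\,\scal(g)-(t-2n+1)\,\mu^0 ,
$$
so $\psi=\frac{n-1}{2t}\mu^t(\omega)$ is negative at $p$. Moreover, the ratio of the area of the geodesic sphere of radius $r$ about $p$ to the Euclidean one is
$$
1-\frac{\scal(g)(p)}{12n}\,r^2+O(r^3)=1+O(r^3) .
$$

Fix a small $\delta>0$. In normal coordinates at $p$, let $u_\varepsilon=\chi U_\varepsilon$, where $\chi$ is a radial cutoff equal to $1$ for $r\leq\delta$ and to $0$ for $r\geq2\delta$. Put $N_\varepsilon=\int_{r<\delta}U_\varepsilon^2\,dx$. Since $r^{4-4n}$ is not integrable near the origin of $\mathbb R^{2n}$, we have $\varepsilon^{2n-2}=o(N_\varepsilon)$ as $\varepsilon\to0$.

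The region $r\geq\delta$ contributes $O(\varepsilon^{2n-2})$ to $E(u_\varepsilon)$ and to $\int_{\mathbb R^{2n}}U_\varepsilon^q$. On $r<\delta$ we use the pointwise bound
$$
r^2\big(|\nabla U_\varepsilon|^2+U_\varepsilon^q\big)\leq CU_\varepsilon^2 .
$$
It shows that replacing the Riemannian measure by the Euclidean one changes the integrals of $|\nabla U_\varepsilon|^2$ and $U_\varepsilon^q$ by at most $C\delta N_\varepsilon$. Hence, with $C$ independent of $\delta$ and $\varepsilon$,
$$
E(u_\varepsilon)\leq\kappa+\big(\psi(p)+C\delta+o(1)\big)N_\varepsilon ,\qquad
\|u_\varepsilon\|_q^q\geq1-\big(C\delta+o(1)\big)N_\varepsilon .
$$
The second bound also holds for $\|u_\varepsilon\|_q^2$, which is at least $\min(1,\|u_\varepsilon\|_q^q)$. Choosing first $\delta$ and then $\varepsilon$ small gives $E(u_\varepsilon)<\kappa\|u_\varepsilon\|_q^2$. Thus $\lambda<\kappa$, which is the claim.
\end{proof}

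\end{document}
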